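\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{fringe_formula}{Fringe Formula~\ref{theorem:fringe}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand{\homeo}{\textnormal{Homeo}_+^\sim(S^1)}
\newcommand{\rot}{\textnormal{rot}^\sim}
\newcommand{\fr}{\textnormal{fr}}

\begin{document}

\title{Ziggurat fringes from a single periodic orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chowdhury's formula for the fringe lengths of the
Calegari--Walker ziggurat of a positive word. The proof follows one point past a
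periodic orbit of one generator, and uses only Poincar\'e's basic facts about
rotation numbers. It produces the constant in the formula in closed form, as an
average of maxima over residue classes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $\homeo$ for the group of increasing homeomorphisms $f$ of $\R$ with
$f(x+1)=f(x)+1$, and $\rot(f)\in\R$ for the rotation number of $f$. Let $w$ be a
\emph{positive} word in $a$ and $b$, that is, a word without inverses. Suppose
that $a$ occurs $h_a\ge1$ times in $w$ and that $b$ occurs $h_b\ge 1$ times. Given a
reduced fraction $p/q$, we ask for which $t\in[0,1)$ one can choose
$a,b\in\homeo$ with
\begin{equation}\label{eq:fringe}
\rot(a)=p/q,\qquad \rot(b)=t,\qquad \rot(w)=h_a\,p/q+h_b .
\end{equation}
These $t$ form the \emph{fringe} of $w$ at $p/q$. The fringe turns out to be an
interval, and its length is denoted $\fr_w(p/q)$.

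The purpose of this paper is to prove the following theorem of Chowdhury
\cite[Thm.~3.1]{Chowdhury} directly from this definition.

\begin{fringe_formula}
Put $g=\gcd(q,h_a)$. There is a number $\sigma_w(g)$, determined by $w$ and $g$
alone, such that $g\,\sigma_w(g)$ is a positive integer and
\[\fr_w(p/q)=\frac1{\sigma_w(g)\,q}.\]
\end{fringe_formula}

The idea is as follows. On the circle, $b$ is a step backwards, with rotation
number $-(1-t)$, and a periodic orbit of $a$ cuts the circle into $q$ arcs. For $w$
to reach the rotation number in \eqref{eq:fringe}, some point must follow the word
without ever stepping backwards out of the arc it is in. So each arc must have room
for the longest string of $b$'s that is applied in it. Adding up over the arcs, the
circle must have room for $\sigma_w(g)\,q$ steps. Conversely, when there is this
much room, one can lay out the arcs and write down $a$.

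\subsection{Motivation}
Rotation numbers serve as characters for group actions on the circle, and one would
like to know how their values on generators restrict their values on other elements.
For the product $ab$, the answer was conjectured by Jankins--Neumann
\cite{Jankins_Neumann} and proved by Naimi \cite{Naimi}, in the course of classifying
taut foliations of Seifert fibered spaces. Mann \cite{Mann} surveys applications to
rigidity, and Massoni--Zung \cite{Massoni_Zung} have recently found similar phenomena
for foliations transverse to flows.

\subsection{Free groups, positive words and ziggurats}
Let $R(w;r,s)$ be the supremum of $\rot(w)$ over all $a,b\in\homeo$ with $\rot(a)=r$
and $\rot(b)=s$. Calegari--Walker \cite{Calegari_Walker} call the graph of this
function a \emph{ziggurat}. For positive $w$ and rational $r,s$, they compute $R$ by
maximizing over the ways of interleaving a periodic orbit of $a$ with one of $b$.
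These interleavings are encoded by \emph{$XY$-words}. Their Stairstep Algorithm
\cite[Thm.~3.11]{Calegari_Walker} then locates the jumps of $R(w;p/q,\cdot)$ by
solving a finite family of linear programs.

\subsection{Projective self-similarity and fringes}
The fringe is the last step of the staircase $R(w;p/q,\cdot)$ on $[0,1)$. Its
existence is due to Calegari--Walker \cite[Prop.~3.15]{Calegari_Walker}. Gordenko
\cite{Gordenko} proved that the set of vertices of the $ab$-ziggurat is projectively
self-similar. Chowdhury \cite{Chowdhury} then proved the Fringe Formula and deduced
self-similarity of fringes for other words; see also \cite{Chowdhury_thesis}.

Chowdhury's is the only earlier proof that we know. It starts from the Stairstep
Algorithm, and so rests on the theory of $XY$-words and on the monotonicity and
stability of $R$. It shows that only one of the linear programs is relevant, solves
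that program by a theorem of Kaplan, and evaluates the solution by studying overlaps
between translated blocks of partial sums.

\subsection{Statement of results}
\S~\ref{section:background} lists the three classical facts that we use, and defines
$\sigma_w(g)$. \S~\ref{section:fringe} contains the whole proof of the Fringe Formula.

The simplification comes from using a periodic orbit of $a$ only, and keeping $b$ as
a homeomorphism. The constraints from the $q$ arcs can then be \emph{composed}, which
gives a single inequality for a power of $b$. No interleavings or linear programs
arise, and irrational $t$ need no separate treatment. We assume no result from
\cite{Calegari_Walker} or \cite{Chowdhury}. In particular, the fact that the fringe is
an interval containing its left endpoint is proved along the way.

In \S~\ref{section:examples} and \S~\ref{section:similarity} we read off Chowdhury's
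$\sigma$-inequality and the projective self-similarity. These sections are not needed
for the main theorem.

\subsection{Acknowledgement}
Two ideas come from Calegari--Walker \cite[\S3.1]{Calegari_Walker}: recording the
position of a point relative to a periodic orbit, and pushing a generator forwards
between its periodic points. Our weights $m_j$ are the maxima that occur in
Chowdhury's linear program, and our observation that no level can be lost is the
dynamical counterpart of the uniqueness of his optimal partition
\cite[\S3.2]{Chowdhury}.

\section{Background}\label{section:background}

\subsection{Rotation numbers}
For $f\in\homeo$, the limit $\rot(f)=\lim_{n\to\infty} f^n(x)/n$ exists and is the same
for every $x\in\R$. We use the following standard facts; see
\cite[\S\S11.1--11.2]{Katok_Hasselblatt}. The first two are immediate from the
definition, and the third is Poincar\'e's description of periodic orbits.
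\begin{enumerate}
\item[(R1)] The function $\rot$ is conjugacy invariant, and is nondecreasing for the
pointwise order. For $n\in\Z$ we have $\rot(f^n)=n\,\rot(f)$ and
$\rot(f+n)=\rot(f)+n$.
\item[(R2)] If $n\in\Z$ and $f(x)\ge x+n$ for some $x$, then $\rot(f)\ge n$.
\item[(R3)] For $p/q$ reduced, $\rot(f)=p/q$ if and only if there is a strictly
increasing sequence $(x_j)_{j\in\Z}$ with $x_{j+q}=x_j+1$ and $f(x_j)=x_{j+p}$.
\end{enumerate}

\subsection{Positive words and their exponents}
As in the proof in \cite{Chowdhury}, both letters are assumed to occur in $w$.
(Otherwise the fringe is trivially empty or all of $[0,1)$.) Abbreviate $h=h_a$.
A cyclic permutation of $w$ does not change $\rot(w)$, so we may write
\[w=b^{\beta_h}a\cdots b^{\beta_2}a\,b^{\beta_1}a,\qquad \beta_k\ge0 .\]
There is one exponent for each letter $a$, and zero exponents are allowed. Extend
$(\beta_k)$ to all $k\in\Z$ with period $h$.

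\begin{definition}\label{definition:sigma}
For a positive divisor $g$ of $h$, put
\[\sigma_w(g)=\frac1g\sum_{k=1}^{g}\max\{\beta_i \mid i\equiv k \bmod g\}.\]
\end{definition}

A different cyclic permutation only shifts the sequence $(\beta_k)$. Thus
$\sigma_w(g)$ depends only on $w$ and $g$. Visibly, $g\,\sigma_w(g)$ is a positive
integer.

\section{A formula for fringe lengths}\label{section:fringe}

\subsection{Statement of the Fringe Formula}

\begin{theorem}[Fringe Formula]\label{theorem:fringe}
Let $w$ be a positive word containing both letters, and let $p/q$ be reduced, with
$q\ge1$. Put $g=\gcd(q,h_a)$ and $N=\sigma_w(g)\,q$. Then the fringe of $w$ at $p/q$ is
$[1-1/N,\,1)$. In particular,
\[\fr_w(p/q)=\frac1{\sigma_w(g)\,q}.\]
\end{theorem}

\subsection{Proof of the Fringe Formula}

\subsubsection{Setting up}
Let $\epsilon=1-t\in(0,1]$. Choosing $b$ with $\rot(b)=t$ is the same as choosing
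$c=b-1$ with $\rot(c)=-\epsilon$. By (R2), such a $c$ satisfies $c(x)<x$ for all $x$.
Let $W$ be the result of substituting $c$ for $b$ in $w$, so that
\[W^q=c^{\beta_{hq}}a\cdots c^{\beta_2}a\,c^{\beta_1}a .\]
Integer translations are central, so $\rot(w)=\rot(W)+h_b$. Also $W\le a^h$
pointwise, so
\begin{equation}\label{eq:ceiling}
\rot(W)\le hp/q
\end{equation}
whenever $\rot(a)=p/q$. We must show that equality is possible if and only if
$N\epsilon\le1$.

Since $p$ is invertible modulo $q$, we can define $q$-periodic weights
\[m_j=\max\{\beta_k\mid kp\equiv j \bmod q\},\qquad j\in\Z .\]
The exponents have period $h$, and $q\Z+h\Z=g\Z$. Hence
\[m_{kp}=\max\{\beta_i\mid i\equiv k\bmod q\}=\max\{\beta_i\mid i\equiv k\bmod g\}.\]
Summing over $1\le k\le q$ gives
\begin{equation}\label{eq:sum}
m_0+\dots+m_{q-1}=\sigma_w(g)\,q=N .
\end{equation}

\subsubsection{Equality forces $N\epsilon\le1$}\label{subsubsection:necessary}
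Suppose that $\rot(W)=hp/q$. Take a sequence $(x_j)$ for $a$ as in (R3), and say that
the points of $[x_j,x_{j+1})$ have \emph{level} $j$. The map $a$ adds exactly $p$ to
the level, and $c$ never increases it. So $W^q$ adds at most $hpq$.

Some point $y$ gains the full $hpq$. Otherwise $W^{nq}(x_0)<x_{n(hpq-1)+1}$ for all
$n\ge1$, and since $x_j-j/q$ is bounded, this would give $\rot(W)\le hp/q-1/q^2$.
Shift the indices of $(x_j)$ so that $y$ has level $0$.

As we apply the letters of $W^q$ to $y$, no letter $c$ can lower the level. So for
$1\le k\le hq$, the map $c^{\beta_k}$ sends some point of $[x_{kp},x_{kp+1})$ into the
same interval, and therefore $c^{\beta_k}(x_{kp+1})>x_{kp}$. For each $j$, one of these
$k$ has $kp\equiv j\bmod q$ and $\beta_k=m_j$. Translating by an integer, we get
\[c^{m_j}(x_{j+1})>x_j\qquad\text{for all } j.\]
Apply these inequalities in turn for $j=q-1,\dots,0$. By \eqref{eq:sum}, the result is
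\[c^N(x_q)>x_0=x_q-1 .\]
By (R2), $-N\epsilon=\rot(c^N)\ge-1$.

\subsubsection{If $N\epsilon\le1$, equality is attained}
First choose $c$ with $\rot(c)=-\epsilon$, and a point $v$ with $c^N(v)>v-1$. If
$N\epsilon<1$, take $c(x)=x-\epsilon$ and any $v$. If $N\epsilon=1$, take
\[c(x)=x-\frac1N+\frac{\sin^2(\pi Nx)}{4N},\qquad v=\frac1{2N}.\]
This map has positive derivative and lies in $\homeo$. It satisfies $c(x)\ge x-1/N$,
with equality on $\frac1N\Z$ and strict inequality at $v$, so it has both properties.

Next we lay out $q$ intervals $[u_j,v_j]$ from right to left, leaving gaps of size
$\delta\ge 0$:
\[v_{q-1}=v,\qquad u_j=c^{m_j}(v_j)\quad(0\le j<q),\qquad
v_{j-1}=u_j-\delta\quad(0<j<q).\]
For $\delta=0$, equation \eqref{eq:sum} gives $u_0=c^N(v)>v-1$. By continuity we can fix
$\delta>0$ for which still $u_0>v-1$. Extend to all $j\in\Z$ by $u_{j+q}=u_j+1$ and
$v_{j+q}=v_j+1$, and let $x_j$ be the midpoint of the gap $(v_{j-1},u_j)$. Then
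\[x_j<u_j\le v_j<x_{j+1}\quad\text{and}\quad u_j=c^{m_j}(v_j)\qquad\text{for all }j.\]
Because of this ordering, the assignments
\[a(x_j)=x_{j+p},\qquad a(u_j)=v_{j+p}\]
are strictly increasing, and linear interpolation extends them to $a\in\homeo$. By
(R3), $\rot(a)=p/q$. Since $\beta_k\le m_{kp}$ and $c$ moves points backwards,
\[c^{\beta_k}a\,(u_{(k-1)p})=c^{\beta_k}(v_{kp})\ge c^{m_{kp}}(v_{kp})=u_{kp}.\]
Applying this for $k=1,\dots,hq$ gives $W^q(u_0)\ge u_{hqp}=u_0+hp$. By (R2),
$\rot(W)\ge hp/q$, so equality holds in \eqref{eq:ceiling}. This proves the
theorem.\qed

\begin{remark}
The argument of \S~\ref{subsubsection:necessary} shows that
$\rot(W)\le hp/q-1/q^2$ whenever $N\epsilon>1$. So for $t\in[0,1)$, we have
$R(w;p/q,t)=h_a\,p/q+h_b$ exactly when $t\ge1-1/N$. Defining the fringe through the
supremum $R$, instead of through \eqref{eq:fringe}, therefore gives the same interval.
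\end{remark}

\section{Examples and special cases}\label{section:examples}

Definition~\ref{definition:sigma} makes the bounds of \cite[Thm.~4.1]{Chowdhury}
immediate.

\begin{theorem}[$\sigma$-inequality]
For every positive divisor $g$ of $h_a$,
\[\frac{h_b}{h_a}=\sigma_w(h_a)\le\sigma_w(g)\le\sigma_w(1)=\max_k\beta_k .\]
\end{theorem}

\begin{proof}
Split $\beta_1,\dots,\beta_h$ into $g$ classes of equal size, according to the index
modulo $g$. The maximum of a class is at least the mean of that class and at most
$\max_k\beta_k$. Average over the classes. The two equalities are the cases $g=h_a$
and $g=1$ of the definition.
\end{proof}

\begin{example}
The word $abaab$ is conjugate to $baaba$, whose exponents are $(1,0,1)$. So
$\sigma_w(1)=1$ and $\sigma_w(3)=2/3$. The fringe length is $3/(2q)$ if $3$ divides $q$,
and $1/q$ otherwise.
\end{example}

\begin{example}
The word $ab^3a^2ba^3b^4$ has exponents $(4,0,0,1,0,3)$. For $g=1,2,3,6$, the values of
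$\sigma_w(g)$ are
\[4,\qquad \frac{4+3}2,\qquad \frac{4+0+3}3,\qquad \frac{4+1+3}6 .\]
In Table~1 of the arXiv version of \cite{Chowdhury}, the last two values are
interchanged. Also, the entry there for $ab^3a^2b^2a^3b^4$ and $g=2$ should read $7/2$.
The remaining entries agree with Definition~\ref{definition:sigma}.
\end{example}

\section{Projective self-similarity}\label{section:similarity}

Theorem~\ref{theorem:fringe} places no restriction on the size or sign of $p$, so we
may regard $\fr_w$ as a function on $\Q$. The argument given in \cite[\S5]{Chowdhury}
for prime $h_a$ applies to every word, in the following form.

\begin{proposition}
Let $A,B,C,D$ be integers such that $AD-BC=\pm1$ and $h_a$ divides $C$. For every
$x\in\Q$ with $Cx+D\ne0$,
\[\fr_w\!\left(\frac{Ax+B}{Cx+D}\right)=\frac{\fr_w(x)}{|Cx+D|}.\]
\end{proposition}

\begin{proof}
Let $x=p/q$ be reduced. Its image has reduced denominator $q'=|Cp+Dq|=q\,|Cx+D|$.
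Since $D$ is prime to $C$, it is prime to $h_a$, so $\gcd(q',h_a)=\gcd(q,h_a)$. Now
apply Theorem~\ref{theorem:fringe} to both fractions.
\end{proof}

For example, the projective map
\[(x,y)\mapsto\left(\frac{x}{1-h_ax},\ \frac{y}{1-h_ax}\right)\]
carries the graph of $\fr_w$ over $(0,1/(h_a+1))$ onto its graph over $(0,1)$.

\end{document}
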